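\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{Weak solutions of Kolmogorov's two-equation model\\
without pointwise bounds on the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
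We study Kolmogorov's model for the mean velocity $\bs u$, the frequency $\omega$ and the turbulent kinetic energy $k$ on a three-dimensional torus. The large-data existence theorems of Mielke--Naumann and Bul\'\i\v cek--M\'alek require the initial frequency $\omega_0$ to be bounded and bounded away from zero. We remove both assumptions. A global weak solution with defect measure exists for all $\bs u_0\in L^2$ and all positive $\omega_0,k_0\in L^1$ such that $\log k_0\in L^1$ and $\log\omega_0\in L^q$ for some $q>1$. It satisfies the total energy equality and the natural convex entropy inequalities.

The range $q>1$ is optimal: for $q=1$ we construct data that admit no such solution on any time interval. The main step of the existence proof is an $L^1$ estimate for the flux $\frac k\omega\nabla k$, obtained from a two-point entropy and a time-dependent decomposition of the range of $k$.
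}

\section{Introduction}

Kolmogorov's two-equation model \cite{Kol42} (translated in \cite{Spa91}) describes a turbulent incompressible flow by the system
\begin{subequations}\label{sys}
\begin{align}
\diver\bs u&=0,\\
\partial_t\bs u+(\bs u\cdot\nabla)\bs u&=\nu_0\diver\big(\eta\,\bs D(\bs u)\big)-\nabla p+\bs f,\\
\partial_t\omega+\bs u\cdot\nabla\omega&=\nu_1\diver(\eta\nabla\omega)-\alpha_1\omega^2,\label{sys.o}\\
\partial_tk+\bs u\cdot\nabla k&=\nu_2\diver(\eta\nabla k)+\nu_0\eta|\bs D(\bs u)|^2-\alpha_2k\omega,
\qquad \eta:=\frac k\omega .\label{sys.k}
\end{align}
\end{subequations}
Here $\bs u$ and $p$ are the mean velocity and pressure, $\bs D(\bs u)$ is the symmetric part of $\nabla\bs u$, and $\bs f$ is a given force. The turbulent kinetic energy $k>0$ and the frequency $\omega>0$ determine the eddy viscosity $\nu_0\eta$. The constants $\nu_0,\nu_1,\nu_2,\alpha_1,\alpha_2$ are positive and otherwise arbitrary. We work in $Q=\Omega\times{]0,T[}$, where $\Omega=(\mathbb R/a\mathbb Z)^3$ and $a,T>0$, and prescribe
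\begin{equation}\label{ic}
\bs u=\bs u_0,\quad\omega=\omega_0,\quad k=k_0\qquad\text{at }t=0.
\end{equation}

Mielke and Naumann \cite[Thm.\,4.1]{MN} constructed global weak solutions, with a defect measure in \eqref{sys.k}, for $\bs u_0\in\bs L^2$ and $k_0\in L^1$ under the hypotheses
\begin{equation}\label{old}
0<\omega_*\le\omega_0\le\omega^*<\infty\qquad\text{and}\qquad k_0\ge k_*>0 .
\end{equation}
Bul\'\i\v cek and M\'alek \cite{BM} treated bounded domains, obtained a local balance for the total energy, and replaced the second hypothesis by $\log k_0\in L^1$. They retain the first one. For strong solutions we refer to \cite{KK} (small data), \cite{CFS} (short times, with $k_0\ge0$ and the same two-sided bound on $\omega_0$) and \cite{FG} (blow-up in one dimension).

The two-sided bound on $\omega_0$ is propagated by the maximum principle and makes $\eta$ comparable to $k$. Without it the structure of the problem changes. If $\omega_0$ is unbounded, then $\eta$ may degenerate even though $k_0\ge k_*$. If $\omega_0$ is not bounded away from zero, then the energy no longer bounds $\eta$ from above, and it is not clear that the diffusive fluxes are integrable. The purpose of this paper is to find out which condition on $\omega_0$ is really needed. Our results and methods are as follows.

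\begin{itemize}
\item[$1^\circ$] Theorem \ref{thm:ex} gives a global weak solution whenever
\[
\bs u_0\in\bs L^2,\qquad\omega_0,\ k_0,\ \log k_0\in L^1,\qquad\log\omega_0\in L^q\ \text{ for some }q>1 .
\]
None of the three bounds in \eqref{old} is assumed. For instance, $\omega_0$ may behave like $|x|^{-5/2}$ near one point and like $\exp(-|x|^{-2})$ near another. The total energy balance, which is an inequality in \cite{MN}, holds with equality.

\item[$2^\circ$] Theorem \ref{thm:non} shows that this statement is false for $q=1$. The data in the counterexample satisfy all hypotheses of \cite{MN} except the lower bound on $\omega_0$. Both theorems concern the same class of solutions, namely weak solutions that satisfy the convex entropy inequalities for the two scalar equations.

\item[$3^\circ$] The starting point of the existence proof is that the logarithmic entropies of $\omega$ and $k$ together bound $\sqrt\eta$ in $L^2(0,T;W^{1,2})$. This controls the diffusive fluxes of $\bs u$ and $\omega$, but not the flux $\eta\nabla k$. To estimate the latter, we split the range of $k(\cdot,t)$ into intervals whose preimages have small volume. The splitting depends on time, and its cost is controlled by a functional of two points in space, see Section \ref{ss:flux}.

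\item[$4^\circ$] We do not show that the defect measure vanishes, we do not derive the local energy balance of \cite{BM}, and we do not allow $k_0$ to vanish on a set of positive measure.
\end{itemize}

Several tools come from earlier work. The formulation with a defect measure is that of \cite{MN}. The estimate for $\log k$ and the idea of defining $\nabla\omega$ through other Sobolev functions are from \cite{BM}. Estimates on level sets for $L^1$ data go back to \cite{BG}, and Sobolev regularity of the square root of an eddy viscosity was used for a stationary model in \cite{GLLMT}. The counterexample uses a local estimate for fast diffusion in the manner of \cite{HP} and the weighted Poincar\'e inequality of \cite{BS,DD}.

\section{Scaling laws for thin channels}\label{s:scal}

This section explains the exponent $q=1$. It is heuristic and is not used in the proofs.

Let $\bs u=0$ and neglect the loss terms. For constant $k$, equation \eqref{sys.o} becomes $\partial_t\omega=\nu_1k\Delta\log\omega$, which has the similarity solution $\omega=2\nu_1kt/x_1^2$. If $\omega_0=e^{-N}$ in a region of thickness $r$, with $N$ large, we therefore expect there
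\[
\omega\approx e^{-N}+\frac{kt}{r^2}\qquad\text{and}\qquad\int\eta\dd t\approx r^2N .
\]
So $k$ spreads along a channel of thickness $r$ and length $\ell$ as soon as $N\approx\ell^2/r^2$. Such a channel contributes
\[
N^qr^2\ell\approx\ell^{2q+1}\,r^{2-2q}
\]
to $\int|\log\omega_0|^q$. For $q>1$, thin channels are expensive. For $q=1$, the cost is $\ell^3$, whatever the thickness. Then $n$ channels of different thickness, acting one after another, can carry turbulent energy over a total distance $n\ell\gg1$ at a total cost $n\ell^3\ll1$.

Thus the critical configurations are concentrated near lines, and $1$ should be read as $(d{-}1)/2$ with $d=3$. The same number is critical in the regularity theory of non-uniformly elliptic equations \cite{BeS}.

\section{Definition of weak solutions}

All functions are periodic in $x$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, set $s^+=\max\{s,0\}$, and omit $\mathrm dx$ and $\mathrm dt$ where no confusion can arise. A test function is a smooth function on $\overline Q$ that vanishes at $t=T$. Throughout, the data satisfy
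\begin{equation}\label{data}
\left.\begin{aligned}
&\bs f\in\bs L^2(Q),\qquad\bs u_0\in\bs L^2(\Omega),\quad\diver\bs u_0=0,\\
&\omega_0,k_0>0\text{ a.e.},\qquad\omega_0,\ k_0,\ \log\omega_0,\ \log k_0\in L^1(\Omega).
\end{aligned}\ \right\}
\end{equation}
To treat the two scalars $w\in\{\omega,k\}$ together, we put $P=\nu_0\eta|\bs D(\bs u)|^2$ and
\[
(\nu_\omega,S_\omega,\mu_\omega)=(\nu_1,\,-\alpha_1\omega^2,\,0),\qquad
(\nu_k,S_k,\mu_k)=(\nu_2,\,P-\alpha_2k\omega,\,\mu),
\]
where $\mu$ is the defect measure.

The functions $k$ and $\sqrt\eta$ will be weakly differentiable. We define the gradient of $\omega=k/\eta$ by the quotient rule, $\nabla\omega:=(\nabla k-\omega\nabla\eta)/\eta$. The fields
\[
\bs X=\sqrt\eta\,\frac{\nabla k}k,\qquad\bs Y=\sqrt\eta\,\frac{\nabla\omega}\omega,\qquad\bs Z=\sqrt\eta\,\bs D(\bs u)
\]
then satisfy
\begin{equation}\label{XY}
2\nabla\sqrt\eta=\bs X-\bs Y,\quad\ \nabla k=\sqrt{k\omega}\,\bs X,\quad\
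\eta\nabla\omega=\sqrt{k\omega}\,\bs Y,\quad\ \eta\nabla k=k\sqrt\eta\,\bs X .
\end{equation}

The next definition has the same equations and energy inequalities as \cite[Def.\,3.1]{MN}. The function spaces are adapted to the absence of pointwise bounds.

\begin{definition}\label{def:weak}
A triple $\{\bs u,\omega,k\}$ with $\diver\bs u=0$ and $\omega,k>0$ a.e.\ is a \emph{weak solution} of \eqref{sys}, \eqref{ic} with \emph{defect measure} $\mu$, a finite non-negative Radon measure on $\overline Q$, if the following holds. First,
\begin{gather}
\left.\begin{aligned}
&\bs u\in C_{\rm w}([0,T];\bs L^2)\cap L^1(0,T;\bs W^{1,1}),&&\omega\in L^2(Q),\\
&k\in L^\infty(0,T;L^1)\cap L^1(0,T;W^{1,1}),&&\sqrt\eta\in L^2(0,T;W^{1,2}),
\end{aligned}\ \right\}\label{reg}\\
\int_Q\big(P+k\omega+k|\bs u|+\eta|\nabla\omega|+\eta|\nabla k|\big)<\infty .\label{int}
\end{gather}
Second, for all divergence-free test fields $\bs v$, all test functions $\varphi$ and $w\in\{\omega,k\}$,
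\begin{align}
\int_Q\big(\nu_0\eta\bs D(\bs u){:}\bs D(\bs v)-\bs u\cdot\partial_t\bs v-(\bs u{\otimes}\bs u){:}\nabla\bs v\big)
&=\int_\Omega\bs u_0\cdot\bs v(0)+\int_Q\bs f\cdot\bs v,\label{w.u}\\
\int_Q\big(\nu_w\eta\nabla w\cdot\nabla\varphi-w(\partial_t\varphi+\bs u\cdot\nabla\varphi)\big)
&=\int_\Omega w_0\varphi(0)+\int_QS_w\varphi+\int_{\overline Q}\varphi\dd\mu_w .\label{w.w}
\end{align}
Third, for a.a.\ $t\in{]0,T[}$,
\begin{align}
\tfrac12\|\bs u(t)\|_2^2+\int_0^t\!\!\int_\Omega P&\le\tfrac12\|\bs u_0\|_2^2+\int_0^t\!\!\int_\Omega\bs f\cdot\bs u,\label{e.kin}\\
\tfrac12\|\bs u(t)\|_2^2+\|k(t)\|_1+\alpha_2\int_0^t\!\!\int_\Omega k\omega
&\le\tfrac12\|\bs u_0\|_2^2+\|k_0\|_1+\int_0^t\!\!\int_\Omega\bs f\cdot\bs u.\label{e.tot}
\end{align}
\end{definition}

Since the fluxes are merely integrable, \eqref{w.w} cannot be tested with nonlinear functions of $w$. As usual for problems with $L^1$ data, we record the outcome of such tests separately.

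\begin{definition}\label{def:adm}
A weak solution is \emph{admissible} if $\bs X,\bs Y\in\bs L^2(Q)$ and
\begin{multline}\label{adm}
\nu_w\int_Q\eta\big(g'(w)\nabla w\cdot\nabla\varphi+g''(w)|\nabla w|^2\varphi\big)-\int_Qg(w)(\partial_t\varphi+\bs u\cdot\nabla\varphi)\\
\le\int_\Omega g(w_0)\varphi(0)+\int_Qg'(w)S_w\varphi+(\sup g')\int_{\overline Q}\varphi\dd\mu_w
\end{multline}
for $w\in\{\omega,k\}$, all test functions $\varphi\ge0$ and all convex $g\in C^2({]0,\infty[})$ with bounded derivative.
\end{definition}

Positive classical solutions satisfy \eqref{adm} with equality and $\mu=0$. By smoothing and Fatou's lemma, \eqref{adm} extends to convex Lipschitz functions $g$ that are only piecewise $C^2$, with $g''$ the pointwise second derivative. Here one uses that $\nabla w=0$ a.e.\ on each level set of $w$; for $w=\omega$ this holds because $\{\omega=c\}=\{k-c\eta=0\}$.

\section{An existence theorem and its optimality}

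From now on $\omega_*\ge0$ and $k_*\ge0$ denote the essential infima of $\omega_0$ and $k_0$, and $\omega^*\le\infty$ is the essential supremum of $\omega_0$.

\begin{theorem}[Existence]\label{thm:ex}
Assume \eqref{data} and $\log\omega_0\in L^q(\Omega)$ for some $q>1$. Then \eqref{sys}, \eqref{ic} has an admissible weak solution for which \eqref{e.tot} is an equality for a.a.\ $t$. Moreover $\sqrt t\,\nabla\bs u\in\bs L^2(Q)$, and a.e.\ in $Q$
\begin{equation}\label{pw}
\frac{\omega_*}{1+\alpha_1\omega_*t}\le\omega\le\frac1{1/\omega^*+\alpha_1t},\qquad
k\ge\frac{k_*}{(1+\alpha_1\omega^*t)^{\alpha_2/\alpha_1}},
\end{equation}
with the convention $1/\infty=0$.
\end{theorem}

\begin{theorem}[Non-existence for $q=1$]\label{thm:non}
There are functions $\omega_0$ and $k_0$ with
\[
0<\omega_0\le1,\qquad\log\omega_0\in L^1(\Omega),\qquad k_0\ge1,\qquad k_0\in L^1(\Omega)
\]
such that, for $\bs u_0=0$ and $\bs f=0$, problem \eqref{sys}, \eqref{ic} has no admissible weak solution. This holds for every $T>0$ and all positive values of the constants in \eqref{sys}.
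\end{theorem}

\begin{remark}\upshape
Theorem \ref{thm:ex} contains the existence result of \cite{MN}. Indeed, under \eqref{old} the bounds \eqref{pw} give $\eta\ge c(1+k)$, also for the approximate solutions below. Lemma \ref{lem:basic} then bounds $\nabla\bs u$, $\nabla\omega$ and $(1+k)^{-\delta}\nabla k$ in $L^2(Q)$ for each $\delta>0$. By H\"older's inequality, $\nabla k\in\bs L^r(Q)$ for all $r<2$.
\end{remark}

\begin{remark}\upshape
The hypothesis $q>1$ is used only for the flux $\eta\nabla k$ at large values of $k$. For $q=1$, the proof below still yields a triple with all the other properties. What is lost is the integrability of $\eta\nabla k$, and with it \eqref{w.w} for $w=k$. Inequality \eqref{adm} for $w=k$ survives for those $g$ that are constant near infinity.
\end{remark}

\section{Proof of the existence theorem}

We may assume $1<q\le2$, and we set $b=(q-1)/2\in{]0,\frac12]}$.

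\subsection{Approximate solutions}

Only the momentum equation is modified. Let $\bs V_n$ be the space of divergence-free trigonometric polynomials of degree at most $n$, and let $\Pi_n$ be the $\bs L^2$-orthogonal projection onto it. Choose smooth $\bs f_n\to\bs f$ in $\bs L^2(Q)$, and set $w_{0,n}=e^{\Delta/n}w_0$ for $w\in\{\omega,k\}$. The functions $w_{0,n}$ are smooth and positive, converge to $w_0$ in $L^1$, and inherit its pointwise bounds. By Jensen's inequality, $\int_\Omega g(w_{0,n})\le\int_\Omega g(w_0)$ for convex $g$.

\begin{proposition}\label{pr:approx}
For each $n$ there are $\bs u_n\in C^1([0,T];\bs V_n)$ and positive $\omega_n,k_n\in C^{2,1}(\overline Q)$, with initial values $\Pi_n\bs u_0$, $\omega_{0,n}$, $k_{0,n}$, that satisfy \eqref{sys.o}, \eqref{sys.k}, \eqref{pw} and
\begin{equation}\label{gal}
\partial_t\bs u_n=\Pi_n\big(\nu_0\diver(\eta_n\bs D(\bs u_n))-(\bs u_n\cdot\nabla)\bs u_n+\bs f_n\big),\qquad\eta_n=k_n/\omega_n .
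\end{equation}
\end{proposition}

The proof is given in Appendix \ref{s:app}. In Sections \ref{ss:basic} and \ref{ss:flux} we drop the index $n$ from the solution. Constants $C$ may depend on the data, on $a,T,q$ and on the constants in \eqref{sys}, but not on $n$.

\subsection{Energy and entropy estimates}\label{ss:basic}

Testing \eqref{gal} with $\bs u$ gives
\begin{equation}\label{kin}
\tfrac12\|\bs u(t)\|_2^2+\int_0^t\!\!\int_\Omega P=\tfrac12\|\Pi_n\bs u_0\|_2^2+\int_0^t\!\!\int_\Omega\bs f_n\cdot\bs u .
\end{equation}
If $g'$ is locally Lipschitz on $]0,\infty[$, then for $w\in\{\omega,k\}$
\begin{equation}\label{chain}
\ddt\int_\Omega g(w)+\nu_w\int_\Omega g''(w)\,\eta|\nabla w|^2=\int_\Omega g'(w)S_w .
\end{equation}
For $g(s)=(s-M)^+$ we obtain, by approximation, the inequality ``$\le$'' without the second term.

\begin{lemma}\label{lem:basic}
Let $\Gamma=\eta+|\nabla\sqrt\eta|^2$, and let $I\subset{]0,\infty[}$ be any bounded interval. Then
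\begin{gather}
\sup_t\big(\|\bs u\|_2+\|\omega\|_1+\|k\|_1\big)+\int_Q\big(P+\omega^2+k\omega\big)\le C,\label{b1}\\
\sup_t\big(\|\log\omega\|_1+\|\log k\|_1\big)+\int_Q\big(|\bs X|^2+|\bs Y|^2+t|\nabla\bs u|^2+|\nabla\bs u|^{4/3}\big)\le C,\label{b2}\\
\int_{\{w\in I\}}\eta|\nabla w|^2\le C|I|\qquad\text{for }w\in\{\omega,k\},\label{b3}\\
\int_Q\Gamma+\int_0^T\|\eta\|_3\dd t\le C,\label{b4}\\
\int_0^Tt\,\big(\|k\|_2^{8/3}+\|k\|_{7/3}^{7/3}\big)\dd t\le C.\label{b5}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{b1} follows from \eqref{kin} and from \eqref{chain} with $g(s)=s$. The choice $g=-\log$ gives
\[
-\ddt\int_\Omega(\log\omega+\log k)+\int_\Omega\Big(\nu_1|\bs Y|^2+\nu_2|\bs X|^2+\nu_0\frac{|\bs D(\bs u)|^2}\omega\Big)=(\alpha_1+\alpha_2)\int_\Omega\omega .
\]
Since $|\log s|\le2s-\log s$, this bounds the logarithms, the fields $\bs X,\bs Y$, and $\int_Q|\bs D(\bs u)|^2/\omega$. The last two terms in \eqref{b2} are then bounded by Korn's inequality, because $1/\omega\ge\alpha_1t$ and $|\bs D(\bs u)|^{4/3}\le|\bs D(\bs u)|^2/\omega+\omega^2$.

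For \eqref{b3} take $g''=\one_I$ and $g(0)=g'(0)=0$ in \eqref{chain}. Then $0\le g'\le|I|$ and $0\le g(s)\le|I|s$.

By \eqref{XY} and \eqref{b2}, $\nabla\sqrt\eta$ is bounded in $\bs L^2(Q)$. Since $\|\log\eta(t)\|_1\le C$, we have $\eta(t)\le C$ on at least half of $\Omega$. The Sobolev--Poincar\'e inequality thus gives $\|\sqrt\eta\|_6\le C(1+\|\nabla\sqrt\eta\|_2)$, which proves \eqref{b4}.

Finally, $\alpha_1t\le\eta/k$ implies
\[
t\,\big|\nabla(1+k)^{5/6}\big|^2\le C\,\frac{\eta|\nabla k|^2}{k(1+k)^{1/3}} .
\]
On $\{k\le1\}$ the right-hand side is at most $C|\bs X|^2$. Its integral over $\{2^i\le k<2^{i+1}\}$ is at most $C2^{-i/3}$, by \eqref{b3}. Sobolev's inequality now yields $\int_0^Tt\|k\|_5^{5/3}\dd t\le C$. This proves \eqref{b5}, since $\|k\|_2^{8/3}\le\|k\|_1\|k\|_5^{5/3}$ and $\|k\|_{7/3}^{7/3}\le\|k\|_1^{2/3}\|k\|_5^{5/3}$.
\end{proof}

We shall often use the following consequence of \eqref{b1}:
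\begin{equation}\label{cheb}
\big|\{x\in\Omega:\ k(x,t)\ge K\}\big|\le C/K\qquad\text{for all }t\text{ and all }K>0.
\end{equation}

\subsection{The flux of turbulent kinetic energy}\label{ss:flux}

We first show that only a small part of $\int_Q\Gamma$ comes from the set where $k$ is large. This is where $q>1$ enters.

\begin{lemma}\label{lem:hot}
For all $K\ge1$ we have $\int_{\{k\ge K\}}\Gamma\le CK^{-b}$.
\end{lemma}

\begin{proof}
By \eqref{b4}, \eqref{cheb} and H\"older's inequality, $\int_{\{k\ge K\}}\eta\le CK^{-2/3}$. Put $N=K^{1/2}$. Summing \eqref{b3} over dyadic intervals gives
\[
\int_{\{k\ge K\}}|\bs X|^2\le\frac CK,\qquad\int_{\{\omega\ge e^N\}}|\bs Y|^2\le Ce^{-N}.
\]
In view of \eqref{XY}, it remains to estimate $|\bs Y|^2$ where $k\ge K$ and $\omega<e^N$.

\step{Step 1. The range $\omega\le e^{-N}$.} Use \eqref{chain} with $g(s)=e^Ns-1-\log(e^Ns)$ for $s\le e^{-N}$, and $g(s)=0$ otherwise. For $s<e^{-N}$ we have $g''(s)=s^{-2}$, $0\le-s^2g'(s)\le e^{-N}$ and $0\le g(s)\le|\log s|\le N^{1-q}|\log s|^q$. Hence
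\[
\int_{\{\omega\le e^{-N}\}}|\bs Y|^2\le CN^{1-q}+Ce^{-N}\le CK^{-b}.
\]

\step{Step 2. The range $e^{-N}<\omega<e^N$.} Now let $g''(s)=s^{-2}\one_{]e^{-N},e^N[}(s)$, with $g=0$ on $[e^N,\infty[$. Then $0\le g\le2N$ and $|g'(s)|\le1/s$. Take a smooth $\chi$ with values in $[0,1]$ such that $\chi=0$ below $K/2$, $\chi=1$ above $K$, and $K|\chi'|+K^2|\chi''|\le C$. With $\chi=\chi(k)$ and $g=g(\omega)$, the two scalar equations give
\begin{multline*}
\ddt\int_\Omega\chi g+\nu_1\int_\Omega\chi g''\eta|\nabla\omega|^2\\
=\int_\Omega\Big(-(\nu_1{+}\nu_2)\chi'g'\eta\nabla k\cdot\nabla\omega-\nu_2\chi''g\,\eta|\nabla k|^2+\chi'gS_k-\alpha_1\chi g'\omega^2\Big).
\end{multline*}
We integrate over $[0,T]$. The first term on the right contributes at most
\[
\frac CK\Big(\int_{\{K/2\le k\le K\}}\eta|\nabla k|^2\Big)^{1/2}\|\bs Y\|_{L^2(Q)}\le CK^{-1/2}.
\]
The second term, the third term and the initial value contribute at most $CN/K$, by \eqref{b3}, \eqref{b1} and \eqref{cheb} respectively. The last integrand is at most $2\alpha_1k\omega/K$. So the integral of $|\bs Y|^2$ over $\{k\ge K,\ e^{-N}<\omega<e^N\}$ is at most $CK^{-1/2}\le CK^{-b}$.
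\end{proof}

For an interval $I$ we define the following functions of time:
\[
V_I(t)=\big|\{k(\cdot,t)\in I\}\big|,\qquad
A_I(t)=\int_{\{k(\cdot,t)\in I\}}\eta|\nabla k|^2\dd x,\qquad
G_I(t)=\int_{\{k(\cdot,t)\in I\}}\Gamma\dd x .
\]
For $K\ge2$ and $j\ge1$, let $\mathcal I_j$ be the partition of $[K,2K[$ into half-open intervals of length $h_j=2^{-j}K$. For $I\in\mathcal I_j$, let $I^*$ be the concentric half-open interval of length $3h_j$. These enlarged intervals lie in $[K/2,3K]$, and for fixed $j$ each point belongs to at most three of them.

Estimates \eqref{b3} and \eqref{cheb} give $\int_0^TV_{I^*}A_{I^*}\dd t\le Ch_j/K$ for each single $I\in\mathcal I_j$. The next lemma gives the same bound for the sum over all $2^j$ intervals.

\begin{lemma}[Two-point estimate]\label{lem:two}
With $C$ independent of $K$ and $j$,
\[
\int_0^T\sum_{I\in\mathcal I_j}V_{I^*}A_{I^*}\dd t\le C\,\frac{h_j}K .
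\]
\end{lemma}

\begin{proof}
Write $h=h_j$. Take a smooth $\chi$ with values in $[0,1]$, supported in $[K/4,4K]$, such that $\chi=1$ on $[K/2,3K]$ and $K|\chi'|+K^2|\chi''|\le C$. Define
\begin{gather*}
\phi(s)=\sqrt{h^2+s^2},\qquad\Phi(r,s)=\chi(r)\chi(s)\phi(r-s),\\
\mathcal E(t)=\int_\Omega\int_\Omega\Phi\big(k(x,t),k(y,t)\big)\dd x\dd y .
\end{gather*}
We have $|\phi'|\le1$, and $\phi(r-s)\le5K$ on the support of $\Phi$. Therefore
\[
|\partial_r\Phi|\le C\chi(s),\qquad
\partial_r^2\Phi\ge\chi(r)\chi(s)\phi''(r-s)-\frac CK\one_{[K/4,4K]}(r)\,\chi(s).
\]
By \eqref{cheb}, $\int_\Omega\chi(k(y,t))\dd y\le C/K$, and so $0\le\mathcal E\le C/K$.

We differentiate $\mathcal E$, using the symmetry of $\Phi$ and equation \eqref{sys.k} in the variable $x$. For fixed $y$ the convective term is a divergence in $x$ and drops out. Thus
\[
\frac12\mathcal E'+\nu_2\int_\Omega\int_\Omega\partial_r^2\Phi\;\big(\eta|\nabla k|^2\big)(x)\dd x\dd y
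=\int_\Omega\int_\Omega\partial_r\Phi\;S_k(x)\dd x\dd y,
\]
where the derivatives of $\Phi$ are evaluated at $(k(x),k(y))$. Integrating in time and using \eqref{b1} and \eqref{b3}, we obtain
\[
\int_0^T\!\!\int_\Omega\int_\Omega\chi(k(x))\,\chi(k(y))\,\phi''\big(k(x)-k(y)\big)\,\big(\eta|\nabla k|^2\big)(x)\dd x\dd y\dd t\le\frac CK .
\]
Finally, $\phi''(s)=h^2(h^2+s^2)^{-3/2}\ge10^{-3/2}/h$ for $|s|\le3h$. Hence
\[
\sum_{I\in\mathcal I_j}\one_{I^*}(r)\one_{I^*}(s)\le Ch\,\chi(r)\chi(s)\phi''(r-s),
\]
and the assertion follows.
\end{proof}

\begin{proposition}[Flux estimate]\label{pr:flux}
We have $\int_Q\eta|\nabla k|\le C$ and
\[
\int_{\{k\ge K\}}\eta|\nabla k|\le CK^{-b/4}\qquad\text{for all }K\ge2 .
\]
\end{proposition}

\begin{proof}
Let $K=2^i$ with $i\ge1$. We estimate the flux on $\{K\le k<2K\}$.

\step{Step 1. One interval at a fixed time.} For $I\in\mathcal I_j$ choose a Lipschitz function $\psi$ with $\one_I\le\psi\le\one_{I^*}$ and $|\psi'|\le1/h_j$. Sobolev's inequality gives
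\[
\|\psi(k)\sqrt\eta\|_6^2\le C\big(G_{I^*}+h_j^{-2}A_{I^*}\big).
\]
By H\"older's inequality with the exponents $3$, $6$ and $2$,
\begin{equation}\label{one}
\int_{\{k(\cdot,t)\in I\}}\eta|\nabla k|\dd x\le V_I^{1/3}\,\|\psi(k)\sqrt\eta\|_6\,A_I^{1/2}
\le CV_I^{1/3}\Big(A_I^{1/2}G_{I^*}^{1/2}+\frac{A_{I^*}}{h_j}\Big).
\end{equation}

\step{Step 2. Selection of intervals.} Put $v=K^{(b-3)/2}$. At time $t$, call an interval \emph{selected} if it is maximal among the intervals $I\in\mathcal I_1\cup\dots\cup\mathcal I_{3i}$ with $V_I(t)\le v$. Let $\mathcal S_j(t)$ be the set of selected intervals in $\mathcal I_j$, and let $\mathcal R(t)=\{I\in\mathcal I_{3i}:V_I(t)>v\}$. The selected intervals and those in $\mathcal R(t)$ together cover $[K,2K[$.

If $I\in\mathcal S_j(t)$ and $j\ge2$, then $I^*$ contains the dyadic parent of $I$, and so $V_{I^*}(t)>v$. Lemma \ref{lem:two} gives
\[
\int_0^T\sum_{I\in\mathcal S_j(t)}\frac{A_{I^*}}{h_j}\dd t\le\frac C{Kv}=CK^{(1-b)/2}.
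\]
For $j=1$ the same bound follows from \eqref{b3}. Moreover, by the Cauchy--Schwarz inequality, \eqref{b3} and Lemma \ref{lem:hot},
\[
\int_0^T\sum_{I\in\mathcal I_j}A_I^{1/2}G_{I^*}^{1/2}\dd t\le CK^{1/2}K^{-b/2}.
\]
In view of \eqref{one}, the selected intervals of each generation contribute at most
\[
Cv^{1/3}K^{(1-b)/2}=CK^{-b/3}
\]
to the space-time integral of $\eta|\nabla k|$.

\step{Step 3. Conclusion.} For the remaining intervals, Lemma \ref{lem:two} yields
\[
\int_0^T\sum_{I\in\mathcal R(t)}A_I\dd t\le\frac{C\,2^{-3i}}v\le CK^{-3/2}.
\]
Since $\int_Q\eta\le C$, they contribute at most $CK^{-3/4}$. There are $3i$ generations, so
\[
\int_{\{2^i\le k<2^{i+1}\}}\eta|\nabla k|\le C\,i\,2^{-ib/3}\le C\,2^{-ib/4}.
\]
Summation over $i$ proves the second assertion. The first follows, because $\eta|\nabla k|\le2\sqrt\eta\,|\bs X|$ on $\{k\le2\}$.
\end{proof}

\subsection{Convergent subsequences}

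We now restore the index $n$.

\begin{lemma}\label{lem:conv}
There is a triple $\{\bs u,\omega,k\}$ with $\omega,k>0$ a.e.\ such that, along a subsequence and with $\eta=k/\omega$,
\begin{gather*}
\bs u_n\to\bs u\ \text{ in }C_{\rm w}([0,T];\bs L^2)\text{ and in }\bs L^2(Q),\qquad(\omega_n,k_n)\to(\omega,k)\ \text{ a.e.\ in }Q,\\
\omega_n\to\omega\ \text{ in }L^2(Q),\qquad k_n\to k\ \text{ in }L^1(0,T;L^2),\\
\eta_n\to\eta,\quad k_n\bs u_n\to k\bs u,\quad k_n\omega_n\to k\omega\quad\text{in }L^1(Q).
\end{gather*}
\end{lemma}

\begin{proof}
\underline{Step 1. The velocity.} By \eqref{b2}, $|\{\eta_n(\cdot,t)>M\}|\le C/\log M$ for $M\ge2$. So \eqref{b4} gives
\[
\int_{\{\eta_n>M\}}\eta_n\le C(\log M)^{-2/3}.
\]
Hence $\eta_n$ is equi-integrable on $Q$, and so is $\eta_n\bs D(\bs u_n)=\sqrt{\eta_n}\,\bs Z_n$. By \eqref{gal}, each Fourier coefficient of $\bs u_n$ is then equicontinuous in time. The Arzel\`a--Ascoli theorem gives convergence in $C_{\rm w}([0,T];\bs L^2)$, with $\bs u(0)=\bs u_0$. For $0<\tau<T$, estimates \eqref{b1} and \eqref{b2} give
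\[
\|\bs u_n-\Pi_m\bs u_n\|_{L^2(Q)}^2\le C\tau+\frac C{\tau m^2}.
\]
So the convergence is strong in $\bs L^2(Q)$.

\step{Step 2. Convergence almost everywhere.} Let $\beta(s)=s/(1+s)$ and $w\in\{\omega,k\}$. By \eqref{XY}, both $\nabla k_n$ and $\nabla\sqrt{\eta_n}$ are bounded in $\bs L^1(Q)$. Outside a set of measure $C/\log M$, the pair $(k_n,\sqrt{\eta_n})$ lies in $[1/M,M]^2$. There $\beta(w_n)$ is a Lipschitz function of this pair. For spatial translations we thus have
\begin{equation}\label{transl}
\|\beta(w_n)(\cdot+y,\cdot)-\beta(w_n)\|_{L^1(Q)}\le C_M|y|+C/\log M .
\end{equation}
Furthermore,
\[
\partial_t\beta(w_n)=\diver\big(\nu_w\beta'(w_n)\eta_n\nabla w_n-\beta(w_n)\bs u_n\big)-\nu_w\beta''(w_n)\eta_n|\nabla w_n|^2+\beta'(w_n)S_{w,n}.
\]
The functions $\beta'(s)$, $s\beta'(s)$ and $s^2\beta''(s)$ are bounded. By Lemma \ref{lem:basic}, the field under the divergence and the last two terms are therefore bounded in $L^1(Q)$. So each fixed spatial mollification of $\beta(w_n)$ is bounded in $W^{1,1}(Q)$. Together with \eqref{transl}, this shows that $\beta(w_n)$ is precompact in $L^1(Q)$. Along a subsequence $w_n$ converges a.e. By Fatou's lemma and \eqref{b2}, the limit is finite and positive a.e.

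\step{Step 3. Strong convergence.} Vitali's theorem gives $\eta_n\to\eta$ in $L^1(Q)$. It also gives $\omega_n\to\omega$ in $L^2(Q)$, since \eqref{chain} with $g(s)=(s-M)^+$ shows that
\[
\alpha_1\int_{\{\omega_n>M\}}\omega_n^2\le\int_\Omega(\omega_0-M)^+ .
\]
By \eqref{b5}, $k_n\to k$ in $L^2(\Omega\times{]\tau,T[})$ for each $\tau>0$, and
\[
\int_0^\tau\|k_n\|_2\dd t\le C\Big(\int_0^\tau t^{-3/5}\dd t\Big)^{5/8}\le C\tau^{1/4}.
\]
Hence $k_n\to k$ in $L^1(0,T;L^2)$. Since $\bs u_n$ is bounded in $L^\infty(0,T;\bs L^2)$ and converges in $\bs L^2(Q)$, we get $k_n\bs u_n\to k\bs u$ in $\bs L^1(Q)$.

\step{Step 4. The loss term near $t=0$.} We already know that $k_n\omega_n\to k\omega$ in $L^1(\Omega\times{]\tau,T[})$. To exclude concentration at $t=0$, use \eqref{chain} for $k_n$ with $g(s)=(s-M)^+$. This gives
\[
\alpha_2\int_0^\tau\!\!\int_\Omega k_n\omega_n\le CM\tau+\int_\Omega(k_0-M)^++\int_0^\tau\!\!\int_\Omega P_n .
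\]
By \eqref{kin} and Step 1,
\[
\limsup_{n\to\infty}\int_0^\tau\!\!\int_\Omega P_n\le\tfrac12\|\bs u_0\|_2^2-\tfrac12\|\bs u(\tau)\|_2^2+\int_0^\tau\!\!\int_\Omega\bs f\cdot\bs u .
\]
Weak continuity implies $\liminf_{\tau\to0}\|\bs u(\tau)\|_2\ge\|\bs u_0\|_2$. Letting $n\to\infty$, then $\tau\to0$ and then $M\to\infty$ completes the proof.
\end{proof}

\subsection{Limit passage and the defect measure}

\noindent\underline{Step 1. Identification of the gradients.} Along a further subsequence, $\bs X_n$, $\bs Y_n$ and $\bs Z_n$ converge weakly in $\bs L^2(Q)$. By Lemma \ref{lem:conv}, $\sqrt{\eta_n}\to\sqrt\eta$ and $\sqrt{k_n\omega_n}\to\sqrt{k\omega}$ strongly in $L^2(Q)$. So we can pass to the limit in the first two identities of \eqref{XY}. This shows that $\sqrt\eta\in L^2(0,T;W^{1,2})$ and $k\in L^1(0,T;W^{1,1})$, and that the limits of $\bs X_n$ and $\bs Y_n$ are the fields $\bs X$ and $\bs Y$ of the limit triple.

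Since $\bs D(\bs u_n)\weak\bs D(\bs u)$ in $\bs L^2(\Omega\times{]\tau,T[})$ for each $\tau>0$, we also have $\bs Z_n\weak\bs Z$. The remaining parts of \eqref{reg}, the bound on $\sqrt t\,\nabla\bs u$, and \eqref{pw} are inherited from the approximations.

\step{Step 2. The fluxes.} As products of a strongly and a weakly convergent sequence,
\[
\eta_n\bs D(\bs u_n)\weak\eta\bs D(\bs u),\quad\ \eta_n\nabla\omega_n\weak\eta\nabla\omega,\quad\
\min\{k_n,K\}\sqrt{\eta_n}\,\bs X_n\weak\min\{k,K\}\sqrt\eta\,\bs X
\]
in $\bs L^1(Q)$. By Proposition \ref{pr:flux}, the last sequence is bounded in $\bs L^1(Q)$ independently of $K$. Monotone convergence gives $\eta\nabla k\in\bs L^1(Q)$. By the same proposition, that sequence differs from $\eta_n\nabla k_n$ by at most $CK^{-b/4}$ in norm. Hence
\[
\eta_n\nabla k_n\weak\eta\nabla k\quad\text{in }\bs L^1(Q).
\]
In particular \eqref{int} holds.

\step{Step 3. The equations and admissibility.} If $\bs F_n\weak\bs F$ in $\bs L^2(Q)$ and $0\le c_n\to c$ a.e., then
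\begin{equation}\label{lsc}
\int_Qc\,|\bs F|^2\le\liminf_{n\to\infty}\int_Qc_n|\bs F_n|^2 .
\end{equation}
Indeed, $\min\{c_n,M\}^{1/2}\bs F_n\weak\min\{c,M\}^{1/2}\bs F$ for every $M$.

Along a subsequence, $P_n=\nu_0|\bs Z_n|^2$ converges weakly$^*$ to a measure on $\overline Q$. By \eqref{lsc}, this measure has the form $P\dd x\dd t+\mu$ with $\mu\ge0$. We can now pass to the limit in every term of the approximate equations. This gives \eqref{w.w}. It also gives \eqref{w.u}, first for test fields with values in some $\bs V_m$, and then for all of them by density.

The approximate solutions satisfy \eqref{adm} with equality and without a measure. For the term containing $g''$ we use \eqref{lsc} with $c_n=g''(w_n)w_n^2\varphi$ and $\bs F_n=\bs X_n$ or $\bs Y_n$. For the production term we use \eqref{lsc} with $c_n=(\sup g'-g'(k_n))\varphi$ and $\bs F_n=\bs Z_n$, which gives
\[
\limsup_{n\to\infty}\int_Qg'(k_n)P_n\varphi\le\int_Qg'(k)P\varphi+(\sup g')\int_{\overline Q}\varphi\dd\mu .
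\]
All other terms converge, because $g$ is Lipschitz and $g'(w_n)\to g'(w)$ boundedly a.e. This proves \eqref{adm}.

\step{Step 4. The energy relations.} Inequality \eqref{e.kin} follows from \eqref{kin} by lower semicontinuity. Adding \eqref{kin} to the integral of \eqref{sys.k} cancels $P_n$, so the approximate solutions satisfy \eqref{e.tot}, for their own data, with equality. By Lemma \ref{lem:conv}, along a subsequence every term of this equality converges for a.a.\ $t$. Theorem \ref{thm:ex} is proved.\qed

\section{Proof of the non-existence theorem}

We realize the mechanism of Section \ref{s:scal}. The data consist of infinitely many clusters of nested channels. In each cluster, a packet of turbulent energy is forced to move back and forth so often that it contributes a fixed amount to $\int_Q\eta|\nabla k|$.

\subsection{The initial data}

Consider the union of two boxes
\[
\widehat E=\Big({]{-}1,1[}^2\times{]{-}1,3[}\Big)\cup\Big({]{-}\tfrac14,\tfrac14[}^2\times{]{-}3,1[}\Big).
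\]
It has volume $33/2$, and the mean value of $y_3$ over $\widehat E$ is $10/11$. For a large integer $n$ and $i=0,\dots,n$, put
\begin{gather*}
m=n^{-1/5},\qquad\ell=n^{-4/5},\qquad r_i=4^{i-2n},\qquad N_i=n^{-2/5}r_i^{-2},\\
E_i=\big\{(r_iy_1,\,r_iy_2,\,(-1)^i\ell y_3):\ y\in\widehat E\big\},\qquad K=\frac m{|E_0|},\qquad B=\frac m{n|E_n|}.
\end{gather*}
Then $E_0\subset E_1\subset\dots\subset E_n\subset\{|x|<4\ell\}$, and
\begin{equation}\label{sizes}
N_{i+1}=\frac{N_i}{16},\qquad N_n=n^{-2/5}16^n,\qquad\frac KB=n\,16^n,\qquad K\le n\,256^n .
\end{equation}
Also $B\to\infty$ as $n\to\infty$. The \emph{cluster of order $n$} is given, with $E_{-1}=\emptyset$, by
\[
\omega_0=e^{-N_i}\ \text{ on }E_i\setminus E_{i-1},\qquad k_0=K\ \text{ on }E_0,\qquad k_0=1\ \text{ on }E_n\setminus E_0 .
\]
It satisfies $\int_{E_0}k_0=m$ and $\int_{E_n}|\log\omega_0|\le\sum_iN_i|E_i|\le33\,m$.

Choose an infinite set $\mathcal N$ of large integers, so sparse that balls of radii $5\ell(n)$, $n\in\mathcal N$, can be placed disjointly in $\Omega$, and such that for all $n\in\mathcal N$
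\begin{equation}\label{sparse}
B(n)\ge1,\qquad B(n)\ge K(n')\ \text{ for }n'\in\mathcal N,\ n'<n,\qquad
\sum_{n'\in\mathcal N,\ n'>n}m(n')\le e^{-2N_0(n)} .
\end{equation}
Put the cluster of order $n$ at the centre of the corresponding ball, and set $\omega_0=k_0=1$ outside the clusters. Since $\sum_{n\in\mathcal N}m(n)<\infty$, these data have the properties listed in Theorem \ref{thm:non}.

\subsection{A lower bound for the flux}

Suppose that an admissible weak solution exists for $\bs u_0=0$, $\bs f=0$ and some $T>0$. We study the cluster of order $n$ in coordinates centred at it. Constants $C$ may now depend on the solution, but not on $n$ or $i$. The symbol $o(\cdot)$ refers to $n\to\infty$ in $\mathcal N$, uniformly in $i$.

\step{Step 1. Global estimates.} By \eqref{e.kin}, $\bs u=0$, and hence $S_\omega,S_k\le0$. Testing \eqref{w.w} for $k$ with functions of $t$ alone and comparing with \eqref{e.tot}, we find $\mu(\Omega\times{[0,T[})=0$. So \eqref{adm} gives, for every Lipschitz function $\zeta\ge0$ on $\Omega$,
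\begin{multline}\label{loc}
\int_\Omega\zeta g(w(t))-\int_\Omega\zeta g(w(t'))+\nu_w\int_{t'}^t\!\!\int_\Omega\zeta g''(w)\eta|\nabla w|^2\\
\le\int_{t'}^t\!\!\int_\Omega\Big(\nu_w|g'(w)|\,\eta|\nabla w|\,|\nabla\zeta|+\zeta g'(w)S_w\Big).
\end{multline}
This holds for $t'<t$ outside a null set, and also for $t'=0$ with $w(0)=w_0$.

Take $\zeta=1$. The choice $g(s)=(s-1)^+$ shows that $\omega\le1$. Set
\[
H=(k-B)^+,\qquad h=\min\{H,K-B\}.
\]
The choices $g(s)=(s-K)^+$ and $g(s)=(s-B)^+$, together with \eqref{sparse}, give for a.a.\ $t$
\begin{equation}\label{mass}
\int_\Omega(k-K)^+\le e^{-2N_0},\qquad\int_\Omega H\le m+e^{-2N_0}=m+o(m).
\end{equation}
Next let $g''(s)=s^{-1}\one_{]B,K[}(s)$, with $g=0$ below $B$. Then $0\le g(s)\le\log(K/B)\,(s-B)^+$, and therefore
\[
\int_Q\frac{|\nabla h|^2}\omega=\int_{\{B<k<K\}}\frac{\eta|\nabla k|^2}k\le C_0\,nm
\]
with $C_0$ independent of $n$.

The time intervals $J_i={]e^{-N_i},e^{-N_i/2}[}$ are disjoint, follow one another as $i$ increases, and lie in $]0,T[$ for large $n$. Call $i\in\{1,\dots,n\}$ \emph{good} if
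\begin{equation}\label{good}
\int_{J_i}\int_\Omega\frac{|\nabla h|^2}\omega\le10\,C_0m .
\end{equation}
At most $n/10$ indices are not good.

\step{Step 2. The frequency stays small in $E_i$.} Let $d=\dist(\cdot,\Omega\setminus E_i)$. We claim that
\begin{equation}\label{small}
\int_{E_i}d^2\omega(t)\le Cnm\,t\qquad\text{for a.a.\ }t\in J_i .
\end{equation}
Put $\sigma=1+1/n$ and $y(t)=\|d^2\omega(t)\|_\sigma$. Use \eqref{loc} for $\omega$ with $\zeta=d^{2\sigma}$ and $g(s)=s^\sigma$ on $]0,1]$. Young's inequality gives
\[
2\sigma^2d^{2\sigma-1}\omega^{\sigma-1}|\nabla\omega|\le\sigma(\sigma-1)d^{2\sigma}\omega^{\sigma-2}|\nabla\omega|^2+\frac{\sigma^3}{\sigma-1}d^{2\sigma-2}\omega^\sigma .
\]
Since $\eta\omega=k$, and $\omega_0\le e^{-N_i}$ on $E_i$, we obtain
\[
y(t)^\sigma\le e^{-\sigma N_i}+Cn\int_0^t\!\!\int_{E_i}k\,(d^2\omega)^{\sigma-1}.
\]
Split $k=\min\{k,K\}+(k-K)^+$. By \eqref{sizes} and \eqref{mass},
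\[
\int_{E_i}\min\{k,K\}^\sigma\le K^{1/n}\Big(B|E_i|+\int_\Omega H\Big)\le Cm .
\]
Moreover $m^{1/\sigma}\le Cm$. Let $\overline y$ be the essential supremum of $y$ on $]0,t[$. H\"older's inequality and \eqref{mass} yield
\[
\overline y^{\,\sigma}\le e^{-\sigma N_i}+Cnm\,t\,\overline y^{\,\sigma-1}+Cn\,t\,e^{-2N_0}.
\]
For $t\in J_i$, the first and the last term on the right are at most $Ct^\sigma$. As $nm\ge1$, it follows that $\overline y\le Cnm\,t$. This proves \eqref{small}, because $|E_i|\le1$.

\step{Step 3. The packet becomes uniform in $E_i$.} On a bounded John domain, and in particular on $\widehat E$, one has
\[
\inf_{c\in\mathbb R}\|F-c\|_{L^1(\widehat E)}\le C\,\big\|\dist(\cdot,\partial\widehat E)\,\nabla F\big\|_{L^1(\widehat E)}
\]
for integrable, locally Lipschitz $F$; see \cite{BS} and \cite[Thm.\,3.2]{DD}. By density it holds for restrictions of $W^{1,1}$ functions. The linear map from $\widehat E$ onto $E_i$ stretches lengths by factors between $r_i$ and $\ell$. Let $\overline h(t)$ be the mean of $h(t)$ over $E_i$. Using \eqref{small}, we get for a.a.\ $t\in J_i$
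\[
\int_{E_i}|h-\overline h|\le C\frac\ell{r_i}\int_{E_i}d\,|\nabla h|
\le C\frac\ell{r_i}\,(nm\,t)^{1/2}\Big(\int_\Omega\frac{|\nabla h|^2}\omega\Big)^{1/2}.
\]
We square this and average over $J_i$ with respect to $\mathrm dt/t$, which has total mass $N_i/2$. For good $i$, \eqref{good} gives
\[
\frac2{N_i}\int_{J_i}\Big(\int_{E_i}|h-\overline h|\Big)^2\frac{\mathrm dt}t\le C\,\frac{n\ell^2}{r_i^2N_i}\,m^2=Cn^{-1/5}m^2 .
\]
Hence, for good $i$,
\begin{equation}\label{unif}
\int_{E_i}|h-\overline h|=o(m)\quad\text{for all $t$ in a subset of $J_i$ of positive measure.}
\end{equation}

\step{Step 4. The packet has not yet left $E_i$.} Put $\rho=r_0^2=256^{-n}$ and $\delta=e^{-N_i/16}$, so that $J_i\subset{]0,\delta^8[}$. Let $U_j$ be the $j\rho$-neighbourhood of $E_i$, and let $\Sigma=U_2\setminus U_1$. On $U_3\setminus E_i$ we have $\omega_0\ge\delta$.

Use \eqref{loc} for $\omega$ with $g(s)=(\delta-s)^+$, and with $\one_\Sigma\le\zeta\le\one_{U_3\setminus E_i}$ and $|\nabla\zeta|\le1/\rho$. Since $\eta|\nabla\omega|\le\sqrt k\,|\bs Y|$, we obtain
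\[
\int_\Sigma(\delta-\omega(t))^+\le C\rho^{-1}t^{1/2}.
\]
For a.a.\ $t<\delta^8$, the part of $\Sigma$ where $\omega(t)<\delta/2$ therefore has measure at most $C\rho^{-1}\delta^3$. On the rest of $\Sigma$ we have $\eta\le2k/\delta$. Since $\eta\in L^1(0,T;L^3)$ by \eqref{reg},
\[
\int_0^{\delta^8}\!\!\int_\Sigma\eta\le C\delta^7+C(\rho^{-1}\delta^3)^{2/3}\le C\rho^{-1}\delta^2 .
\]

Now use \eqref{loc} for $k$ with $g(s)=-\min\{s,K\}$, and with $\one_{U_1}\le\zeta\le\one_{U_2}$ and $|\nabla\zeta|\le1/\rho$. On $\{k<K\}$ we have $\eta|\nabla k|\le K\sqrt\eta\,|\bs X|$. So for a.a.\ $t<\delta^8$
\[
\int_{U_2}\min\{k,K\}\ge m-CK\rho^{-3/2}\delta-C\delta^8=m-o(m).
\]
Here we used \eqref{sizes}: $\delta$ is doubly exponentially small in $n$, while $K$ and $1/\rho$ grow only exponentially. Furthermore,
\[
K|U_2\setminus E_i|\le CK\rho\,r_i\ell\le Cm\,r_i=o(m),\qquad B|E_i|\le m/n .
\]
Since $h\ge\min\{k,K\}-B$, we conclude that
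\begin{equation}\label{conf}
\int_{E_i}h\ge m-o(m)\qquad\text{for a.a.\ }t\in J_i .
\end{equation}

\step{Step 5. Conclusion.} We have $H\ge h\one_{E_i}$. So \eqref{mass} and \eqref{conf} give $\|H-h\one_{E_i}\|_1=o(m)$ and $\overline h\,|E_i|=m+o(m)$. By \eqref{unif}, for each good $i$ there is a time $t_i\in J_i$, outside any prescribed null set, such that
\[
\Big\|H(t_i)-\frac m{|E_i|}\one_{E_i}\Big\|_1=o(m).
\]
Choose $\zeta$ with $0\le\zeta\le6\ell$, $|\nabla\zeta|\le1$ and $\zeta=x_3+3\ell$ on $E_n$. Then
\[
\int_\Omega\zeta H(t_i)=m\ell\,\Big(3+(-1)^i\frac{10}{11}+o(1)\Big).
\]
If $i$ is odd and both $i$ and $i+1$ are good, then \eqref{loc} with $g(s)=(s-B)^+$ gives, for large $n$,
\[
m\ell\le\int_\Omega\zeta H(t_{i+1})-\int_\Omega\zeta H(t_i)\le\nu_2\int_{t_i}^{t_{i+1}}\!\!\int_\Omega\eta|\nabla k| .
\]
There are at least $\lfloor n/2\rfloor-n/10\ge n/4$ such pairs, and their time intervals are disjoint. Since $nm\ell=1$,
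\[
\nu_2\int_0^{\exp(-N_n/2)}\!\!\int_\Omega\eta|\nabla k|\ge\frac14\qquad\text{for all large }n\in\mathcal N .
\]
As $N_n\to\infty$, this contradicts $\eta\nabla k\in\bs L^1(Q)$. Theorem \ref{thm:non} is proved.\qed

\appendix
\section{Appendix. Existence of approximate solutions}\label{s:app}

We use two standard facts about scalar, uniformly parabolic equations in divergence form with bounded coefficients, bounded right-hand side and smooth periodic initial data, see \cite{LSU,Lie}. Bounded weak solutions satisfy a H\"older estimate on $\overline Q$ that depends on the coefficients only through their bounds (De Giorgi--Nash). If the leading coefficient is H\"older continuous, then so is the spatial gradient of the solution.

\begin{proof}[Proof of Proposition \ref{pr:approx}]
Fix $n$, and let $M=\|\bs u_0\|_2+\int_0^T\|\bs f_n\|_2\dd t$. Since $\bs V_n$ is finite-dimensional, there is $L$ such that $|\bs v|+|\bs D(\bs v)|^2\le L$ for all $\bs v\in\bs V_n$ with $\|\bs v\|_2\le M$. Choose $c>0$ with $c\le\omega_{0,n},k_{0,n}\le1/c$, and set
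\begin{gather*}
\underline\omega=\frac c{1+\alpha_1cT},\qquad\overline\omega=\frac1c,\qquad
\underline k=c\,e^{-\alpha_2\overline\omega T},\qquad\overline k=\frac1c\,e^{\nu_0LT/\underline\omega},\\
\mathcal K=\big\{\widetilde\eta\in C(\overline Q):\ \underline k/\overline\omega\le\widetilde\eta\le\overline k/\underline\omega\big\}.
\end{gather*}

Given $\widetilde\eta\in\mathcal K$, solve the ordinary differential equation \eqref{gal} with $\widetilde\eta$ in place of $\eta_n$. The energy identity shows that the solution $\bs u$ exists on $[0,T]$ and satisfies $\|\bs u(t)\|_2\le M$. Then solve, one after the other,
\begin{align*}
\partial_t\omega+\bs u\cdot\nabla\omega&=\nu_1\diver(\widetilde\eta\nabla\omega)-\alpha_1|\omega|\omega,\\
\partial_tk+\bs u\cdot\nabla k&=\nu_2\diver(\widetilde\eta\nabla k)+\big(\nu_0|\bs D(\bs u)|^2/\omega-\alpha_2\omega\big)k .
\end{align*}
The first equation is monotone. It has a unique weak solution, and $\underline\omega\le\omega\le\overline\omega$ by comparison. The second is then linear with bounded coefficients, and its unique weak solution satisfies $\underline k\le k\le\overline k$.

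Thus $\widetilde\eta\mapsto k/\omega$ maps the closed convex set $\mathcal K$ into itself. By the De Giorgi--Nash estimate, its image is precompact. The map is also continuous. Indeed, uniform convergence of $\widetilde\eta$ implies convergence of $\bs u$ in $C([0,T];\bs V_n)$. The H\"older and energy estimates, together with uniqueness, then give uniform convergence of $\omega$ and $k$. Schauder's theorem provides a fixed point $\eta=k/\omega$.

This $\eta$ is H\"older continuous, hence so are $\nabla\omega$, $\nabla k$ and $\nabla\eta$. Both scalar equations can now be written in non-divergence form with H\"older continuous coefficients, and the Schauder estimates give $\omega,k\in C^{2,1}(\overline Q)$. Finally, \eqref{pw} follows by comparison with the spatially constant functions appearing there, using $P\ge0$.
\end{proof}

\end{document}
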